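\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ov}{\overline}

\title[Towers of coverings of prescribed height]{Peano continua whose loops require a tower of covering projections of prescribed countable height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55R05; Secondary 57M10, 55Q52}

\begin{document}

\begin{abstract}
For every countable ordinal $\alpha\geqslant 1$ we construct a 2-dimensional Peano continuum $\T_\alpha\subseteq\R^3$ such that:
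(1) Uncountably many elements of $\pi_1(\T_\alpha)$ lift only to loops in every tower of covering projections of height $\alpha$;
(2) Every essential loop is unwound by a tower of height $\alpha+1$;
(3) The universal fibration with unique path lifting over $\T_\alpha$ is simply connected, but cannot be reached by forming $\alpha$ successive inverse limits of covering projections.
The case $\alpha=1$ is due to Brazas and Fischer. The range is best possible: over a separable metrizable space, a loop that is unwound by some tower is unwound by a tower of countable height.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Compositions and inverse limits of covering projections need not be covering projections, but they are always Hurewicz fibrations with unique path lifting. Over a path-connected space $X$ there is a universal such fibration $p:\widetilde X\to X$ with path-connected total space \cite[\S2.5]{S}. Let us say that a fibration {\em unwinds} a loop of $X$ if some lift of that loop is not a loop. When $X$ is also locally path connected, the classes of the loops at $x$ that no covering projection unwinds form the {\em Spanier group} $\pi^s(X,x)$.

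Brazas and Fischer \cite[Theorem 4.1]{BF} discovered that two covering projections can do more than one. In the mapping torus $\T\subseteq\R^3$ of the one-sided shift of the infinite earring, no loop of the earring is unwound by a covering projection, and yet every essential loop is unwound by a composition of two. Thus $p_\#\pi_1(\widetilde X)$ can be smaller than $\pi^s(X)$, contrary to a statement in \cite{CP}.

To see how far this goes, define a {\em tower of height $\alpha$} over $X$, for an ordinal $\alpha$, to be an inverse system $(Y_\beta)_{\beta\leqslant\alpha}$ with $Y_0=X$ such that
\begin{itemize}
\item $Y_{\beta+1}$ is a union of path components of a covering space of $Y_\beta$;
\item $Y_\lambda$ is a union of path components of $\varprojlim_{\beta<\lambda}Y_\beta$ if $\lambda$ is a limit.
\end{itemize}
Covering spaces are not required to be connected. The tower unwinds a loop if its {\em top} $Y_\alpha\to X$ does. The {\em height of a loop} is the least height of a tower that unwinds it, if there is one; it is always a successor ordinal. The {\em covering height} $h(X)$ is the supremum of the heights of the loops that have one. In these terms, the theorem of Brazas and Fischer gives $h(\T)=2$.

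\begin{question}\label{question}
Which ordinals are covering heights of Peano continua? In particular, can three covering projections ever do more than two?
\end{question}

We will show that the answer is: exactly the countable ordinals. For each countable $\alpha\geqslant1$ we construct a 2-dimensional Peano continuum $\T_\alpha\subseteq\R^3$, containing a $\pi_1$-injective infinite earring, such that no tower of height $\alpha$ unwinds any loop of the earring, while every essential loop of $\T_\alpha$ is unwound by a tower of height $\alpha+1$ (Theorem~\ref{main}). Subcontinua of these spaces realize the countable limit ordinals. In the other direction, $h(X)$ is countable for every path-connected separable metrizable space $X$ (Theorem~\ref{countable}). Neither the dimension of our examples nor that of the ambient space can be lowered (Remark~\ref{dimension}).

We are not aware of an earlier example of a loop of height greater than~2. Inverse limits of covering projections over a Peano continuum are studied in \cite{CHKP}; these unwind only loops of height~1. Fibrations with unique path lifting that are not such inverse limits appear in \cite{CHP}, and the larger class of maps with continuous path lifting is classified in \cite{BM1}. A different ordinal invariant of Peano continua, the wild rank, is shown to take all countable values in \cite{BM2}.

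Our building block is a two-sided version of $\T$ with a hole in it. The device of sliding a loop along a spiraling tube until it becomes small is taken from \cite{BF}. The boundary of the hole has the additional property that all of its lifts can be unwound by a single covering projection, and this is what carries the construction through limit ordinals. The iteration was suggested by the use of wreath products with $\Z$ to raise ordinal ranks of Polish groups, as in \cite{AP}.

\section{Towers and iterated Spanier groups}

\noindent From now on, {\em fibration} means Hurewicz fibration with unique path lifting. Fibrations are preserved by composition, pullback, fibered products, inverse limits, and restriction to unions of path components, and the lift of a path depends continuously on the path and the initial point; see \cite[Chapter 2]{S} and \cite[\S2]{CP}. In particular, the top of a tower is a fibration. Towers can be pulled back along maps, and whether a fibration unwinds a loop depends only on the free homotopy class of the loop.

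Homotopies of paths fix the endpoints unless they are called free. If $Y$ is a space over $X$ and $K\subseteq X$, then $Y|K$ denotes the preimage of $K$. We put $\N=\{0,1,2,\dots\}$ and $S^1=\R/\Z$.

Let $X$ be path connected and $H\leqslant\pi_1(X,x)$. An {\em $H$-gauge} $U$ assigns to each path $\gamma$ starting at $x$ an open neighborhood $U_\gamma$ of $\gamma(1)$, in such a way that $U_\gamma=U_\eta$ whenever $\gamma(1)=\eta(1)$ and $[\gamma\cdot\eta^-]\in H$. Let $\pi(H,U)$ be the subgroup generated by those elements {\em of $H$} that have the form $[\gamma\cdot\delta\cdot\gamma^-]$ with $\delta$ a loop in $U_\gamma$. Put $\sigma(H)=\bigcap_U\pi(H,U)$, and define subgroups $\pi^s_\alpha=\pi^s_\alpha(X,x)$ by
\[\pi^s_0=\pi_1(X,x),\qquad \pi^s_{\beta+1}=\sigma(\pi^s_\beta),\qquad \pi^s_\lambda=\bigcap_{\beta<\lambda}\pi^s_\beta\quad(\lambda\text{ a limit}).\]
The group $\pi^s_1$ is the based Spanier group of \cite{FRVZ}, which equals $\pi^s$ for locally path-connected spaces. The definition of $\sigma(H)$ is modeled on the Spanier group of the space of $H$-classes of paths used in \cite{FZ2}.

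\begin{lemma}\label{natural}
Maps and changes of basepoint carry $\pi^s_\alpha$ into $\pi^s_\alpha$. In particular, $\pi^s_\alpha$ is normal, and whether a loop belongs to it depends only on the free homotopy class of the loop.
\end{lemma}

\begin{proof}
Let $g:(X,x)\to(X',x')$ satisfy $g_\#H\leqslant H'$. If $U'$ is an $H'$-gauge, then $U_\gamma=g^{-1}(U'_{g\circ\gamma})$ is an $H$-gauge and $g_\#\pi(H,U)\leqslant\pi(H',U')$. Hence $g_\#\sigma(H)\leqslant\sigma(H')$. For a change of basepoint along a path $\eta$, use $U_\gamma=U'_{\eta\cdot\gamma}$ instead. Now induct on $\alpha$.
\end{proof}

\begin{lemma}\label{lower}
Let $p:(Y,y)\to(X,x)$ be a fibration with $H\leqslant p_\#\pi_1(Y,y)$. If $q:(Z,z)\to(Y,y)$ is a covering projection, or an inverse limit of covering projections over $Y$, then $\sigma(H)\leqslant(p\circ q)_\#\pi_1(Z,z)$. Consequently, no tower of height $\alpha$ unwinds a loop that belongs to $\pi^s_\alpha$.
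\end{lemma}

\begin{proof}
A path in an inverse limit is a loop if all of its projections are, so we may assume that $q$ is a covering projection. For each $w\in Y$ choose an evenly covered neighborhood $O_w$. By continuity of lifting at the constant path, $p(w)$ has an open neighborhood $V_w$ such that every path in $V_w$ starting at $p(w)$ lifts at $w$ to a path in $O_w$. Let $\widetilde\gamma$ denote the lift of $\gamma$ at $y$. Then $U_\gamma=V_{\widetilde\gamma(1)}$ is an $H$-gauge. If $\delta$ lies in $U_\gamma$ and $[\gamma\cdot\delta\cdot\gamma^-]\in H$, then $\delta$ lifts at $\widetilde\gamma(1)$ to a loop in $O_{\widetilde\gamma(1)}$, and all lifts of that loop to $Z$ are loops. Thus $\pi(H,U)\leqslant(p\circ q)_\#\pi_1(Z,z)$. The last assertion follows by induction along the tower, for each choice of basepoint in its top.
\end{proof}

\section{The spaces $\T_\alpha$ ($\alpha<\omega_1$)}

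\noindent The {\em shrinking wedge} of countably many pointed spaces is their one-point union, topologized as a subspace of their product. We index the infinite earring by the integers: $\E=\bigcup_{j\in\Z}S_j$ is the shrinking wedge of circles $S_j$, with wedge point $\ast$, and $\ell_j$ is a loop at $\ast$ parametrizing $S_j$. For $J\subseteq\Z$ put $\E_J=\{\ast\}\cup\bigcup_{j\in J}S_j$. The group $\pi_1(\E,\ast)$ is uncountable and, for every finite $F\subseteq \Z$, it is generated by $\pi_1(\E_{\Z\setminus F},\ast)$ and the $[\ell_j]$ with $j\in F$ \cite{CC}.

Let $M$ be the mapping torus of the two-sided shift, that is, the quotient of $\E\times\R$ by the $\Z$-action generated by
\[(\ell_j(t),s)\longmapsto(\ell_{j+1}(t),s+1).\]
We identify $\E$ with the image of $\E\times\{0\}$. The image of the {\em axis} $\ov A=\{\ast\}\times\R$ is a circle $A=S^1$; let $a$ be the loop at $\ast$ that traverses it once positively.

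To place $M$ in $\R^3$, take for $u\in\R$ the sector
\[\Big\{(1+r\cos\vartheta,\,0,\,r\sin\vartheta)\ \Big|\ 0\leqslant r\leqslant\tfrac1{1+u^2},\ \arctan u\leqslant\vartheta\leqslant\arctan(u+\tfrac12)\Big\}\]
and let $\Delta_u$ be its image under the rotation by $2\pi u$ about the $z$-axis. Distinct sectors $\Delta_u,\Delta_v$ are disjoint unless $u-v\in\Z$, in which case they share only their vertex. Their diameters tend to $0$ as $|u|\to\infty$. Mapping $S_j\times\{s\}$ onto $\partial\Delta_{s-j}$, at constant speed, in a fixed direction, and starting at the vertex, therefore embeds the compact space $M$ in $\R^3$. It meets the closed unit ball $\D$ exactly in $A$, which is the equator.

Near the midpoint of the circular arc of $\partial\Delta_{1/2}$, the set $M$ is a smooth surface. Choose a round closed ball $Q$ about this point, so small that $Q\cap M$ is a disk with boundary $C=\partial Q\cap M$, and that $Q$ misses $\D$ and all $\Delta_u$ with $u$ within $\frac14$ of an integer. Our building block is
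\[B=M\setminus\operatorname{int}Q.\]
Its preimage $\ov B\subseteq\E\times\R$ arises by removing one open disk from each set $(S_j\setminus\{\ast\})\times(j,j+1)$. We denote the boundary of this disk by $C_j$ and call $\ov B\cap(S_j\times\R)$ the {\em $j$-th tube}. Being the image of $\ov B\cap(\E\times[0,1])$, the space $B$ is a Peano continuum. Sliding $S_j\times\{0\}$ along its tube, away from the hole, shows that in $\pi_1(B,\ast)$, for all $k\in\N$,
\begin{equation}\label{slide}
[\ell_j]=\begin{cases}[a]^{-k}[\ell_{j+k}][a]^{k}&\text{if }j\geqslant0,\\ {}[a]^{k}[\ell_{j-k}][a]^{-k}&\text{if }j<0.\end{cases}
\end{equation}

By a {\em marked continuum} we mean a 2-dimensional Peano continuum $T$ with a simple closed curve $C(T)\subseteq T$, its {\em marked circle}, such that $C(T)$ has an open collar neighborhood $C(T)\times[0,1)$ in $T$, and such that $T$ embeds in $\D$ with $T\cap\partial\D=C(T)$ equal to the equator. We define marked continua $\T_\alpha$ by recursion.

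\vspace{5pt}
{\bf Step 0.} $\T_0$ is an annulus, marked by one of its boundary circles.

\vspace{5pt}
{\bf Successor step.} $\T_{\alpha+1}=\T_\alpha\cup B$, where $C(\T_\alpha)$ is identified with the circle $A$ of a new copy of $B$. The marked circle is $C\subseteq B$.

\vspace{5pt}
{\bf Limit step.} Let $\lambda$ be a countable limit ordinal and let $\alpha_0,\alpha_1,\dots$ enumerate the ordinals below $\lambda$. For $j\in\Z$, form $P_j$ by attaching one end of an annulus to the marked circle of a copy of $\T_{\alpha_{|j|}}$, and identify the other end with $S_j$. Let $W_\lambda\supseteq\E$ be the shrinking wedge of the spaces $(P_j,\ast)$. Then $\T_\lambda=W_\lambda\cup B$, where a new copy of $B$ is glued along $\E$. The marked circle is $C\subseteq B$.

\vspace{5pt}
Within $\T_\alpha$, the symbols $B$, $A$, $C$, $\E$ always refer to the block added last.

\begin{lemma}\label{marked}
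Each $\T_\alpha$ is a marked continuum.
\end{lemma}

\begin{proof}
We use induction; the case $\alpha=0$ is clear. Shrinking wedges and connected finite unions of Peano continua are Peano continua, the dimension is 2 by the countable sum theorem, and $\T_\alpha$ is a surface with boundary near $C$.

In the successor step, place the previous space in $\D$. In the limit step, consider the solid cylinder formed by the $\Delta_u$ with $|u+j|\leqslant1/(4+|j|)$. It meets $M$ only in its lateral surface. Inside it, the double cone over the middle disk $\Delta_{-j}$, with apexes in the interiors of the two end disks, is a ball $N_j$ that meets $M$ exactly in its equator $S_j$. These balls pairwise meet only in $\ast$, and their diameters tend to $0$. Because of the collar, $(P_j,S_j)$ is homeomorphic to $(\T_{\alpha_{|j|}},C(\T_{\alpha_{|j|}}))$, so we may place $P_j$ in $N_j$.

In both cases we have embedded the new space in $\R^3$ so that it meets $Q$ exactly in $C$. Inversion in $\partial Q$ moves it into $Q$. By the Schoenflies theorem for the 2-sphere and coning, there is a homeomorphism $Q\to\D$ that takes $C$ to the equator.
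\end{proof}

\begin{lemma}\label{deep}
The marked circle of $\T_\alpha$ belongs to $\pi^s_\alpha(\T_\alpha)$. If $\alpha\geqslant1$, then so does every loop in $\E$.
\end{lemma}

\begin{proof}
We induct on $\alpha$, the case $\alpha=0$ being trivial. For $\alpha\geqslant 1$, we show by a second induction on $\nu\leqslant\alpha$ that all loops in $\E$ at $\ast$ belong to $\pi^s_\nu(\T_\alpha,\ast)$. Only the passage from $\nu<\alpha$ to $\nu+1$ needs proof.

Let $H=\pi^s_\nu(\T_\alpha,\ast)$ and let $U$ be an $H$-gauge. On all loops that represent elements of $H$, the gauge takes the same value $V$, a neighborhood of $\ast$. Choose a finite set $F$ with $\E_{\Z\setminus F}\subseteq V$. The loops in $\E_{\Z\setminus F}$ belong to $H$, hence to $\pi(H,U)$. It remains to show that $[\ell_j]\in\pi(H,U)$ for each $j$.

If $\alpha=\beta+1$, then $a$ is the marked circle of $\T_\beta$. Thus $[a]\in\pi^s_\beta(\T_\alpha,\ast)\leqslant H$ by Lemma~\ref{natural}, and (\ref{slide}) with large $k$ exhibits $[\ell_j]$ as a generator of $\pi(H,U)$. If $\alpha$ is a limit, choose $k$ with $\alpha_{|j|+k}>\nu$. By (\ref{slide}), $\ell_j$ is freely homotopic to the marked circle of a copy of $\T_{\alpha_{|j|+k}}$, so that $[\ell_j]\in\pi^s_{\nu+1}(\T_\alpha,\ast)\leqslant\pi(H,U)$.

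Finally, the three boundary circles of the pair of pants $\ov B\cap(S_0\times[0,1])$ project to $S_0$, $S_{-1}$ and $C$. Hence $C$ belongs to the normal closure of $[\ell_0]$ and $[\ell_{-1}]$.
\end{proof}

\section{The infinite cyclic coverings $\ov B\to B$ and $\ov\T_\lambda\to\T_\lambda$}\label{cyclic}

\noindent In this section $X$ is either $B$ or $\T_\lambda$ for a limit ordinal $\lambda$. Accordingly, we put $W=\E$ and $P_j=S_j$, or $W=W_\lambda$, so that $X=W\cup B$. The covering $\ov B\to B$ extends to an infinite cyclic covering $\ov X\to X$, where $\ov X$ is obtained from $\ov B$ by attaching a copy $W^i$ of $W$ along each $\E\times\{i\}$, $i\in\Z$. In $W^i$, the copy of $P_{j-i}$ is attached to the $j$-th tube.

Let $\ov X_n$ be the union of the tubes with $|j|\leqslant n$ and of all wedge summands attached to them. Let $\rho_n:\ov X\to\ov X_n$ be the retraction that projects the other tubes onto the axis and collapses each of the other summands to its wedge point.

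\begin{lemma}\label{maps}$ $

{\em (a)} The covering $\ov X\to X$ is the pullback of $\R\to S^1$ along a map $\theta:X\to S^1$ that is the identity on $A$ and vanishes on $C$.

{\em (b)} There is a map $\psi:\ov B\to C$ whose restriction to every $C_j$ is the projection $C_j\to C$.
\end{lemma}

\begin{proof}
(a) The covering is the pullback along the coordinate $s$ modulo $\Z$, extended by $0$ over $W$. On $C$ this map lifts to a real function. Extend that function to a real function on $X$ that vanishes on $A$, and subtract it. This does not change the isomorphism class of the pullback.

(b) Identify $C$ with $S^1$. We define a map $\psi_j:\ov B\to S^1$ that vanishes on the axis and outside the $j$-th tube, and equals the projection on $C_j$. If $j\geqslant0$, let $\psi_j(\ell_j(t),s)$ be $0$ for $s\leqslant j$ and $\pm t$ for $s\geqslant j+1$. If $j<0$, let it be $\pm t$ for $s\leqslant j$ and $0$ for $s\geqslant j+1$. Cut open along the axis, the part of the tube with $j\leqslant s\leqslant j+1$ is an annulus, on whose boundary $\psi_j$ has been prescribed. For one choice of sign the two degrees agree, and $\psi_j$ extends. Over a bounded range of $s$ only finitely many $\psi_j$ are nonzero, so $\psi=\sum_j\psi_j$ is continuous.
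\end{proof}

We recall the description of $\pi_1(W,\ast)$ from \cite[Theorems A.1 and 1.4]{E}; see also \cite{MM}. It applies because each $P_j$ is first countable and locally simply connected at $\ast$. Put $G_j=\pi_1(P_j,\ast)$. A {\em word} is a linearly ordered family of letters from the sets $G_j\setminus\{1\}$, with finitely many letters for each $j$. For finite $F\subseteq\Z$, deleting the letters with index outside $F$ turns a word $w$ into an element $q_F(w)$ of the free product of the $G_j$, $j\in F$. Two words are equivalent if all $q_F$ agree on them. Then $\pi_1(W,\ast)$ is isomorphic to the group of equivalence classes of words, with $q_F$ induced by the retraction of $W$ onto $\bigcup_{j\in F}P_j$. Every class contains a {\em reduced} word: no nonempty interval of it is equivalent to the empty word, and no two adjacent letters have the same index. We regard $q_F$ as an idempotent endomorphism of $\pi_1(W,\ast)$.

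In the next two lemmas we assume that every $S_j$ is $\pi_1$-injective in $P_j$. Corollary~\ref{inj} will show that this is always so.

\begin{lemma}\label{words}
For every $J\subseteq\Z$, the subspace $\E_J$ is $\pi_1$-injective in $W$. If $g\in\pi_1(W,\ast)\setminus\pi_1(\E_J,\ast)$, then $q_F(g)\notin\pi_1(\E_J,\ast)$ for all sufficiently large finite $F$.
\end{lemma}

\begin{proof}
Let $H_j=\pi_1(S_j,\ast)\leqslant G_j$ for $j\in J$, and $H_j=1$ otherwise. Finite free products of the $H_j$ embed in those of the $G_j$. The description above, applied to both $\E_J$ and $W$, therefore identifies $\pi_1(\E_J,\ast)$ with the group of classes of words whose letters lie in the $H_j$.

A reduced word for $g$ thus contains a letter from some $G_j\setminus H_j$. Write it as $u_0b_1u_1\cdots b_mu_m$, where $b_1,\dots,b_m$ are its letters from $G_j$. The words $u_1,\dots,u_{m-1}$ are nontrivial, and so are their images under $q_F$ for all large $F$. For such $F$ containing $j$, all $b_i$ occur in the free product normal form of $q_F(g)$. Hence $q_F(g)\notin q_F(\pi_1(\E_J,\ast))$. Since $q_F$ is idempotent, the claim follows.
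\end{proof}

\begin{lemma}\label{finite}$ $

{\em (a)} Both $\E$ and $C$ are $\pi_1$-injective in $X$.

{\em (b)} Let $K$ be $\ov A$ or one of the $C_j$, and let $\gamma$ be a loop in $\ov X$, based in $K$, that is not homotopic to a loop in $K$. Then there is an $n$ such that $K\subseteq\ov X_n$ and $\rho_n\circ\gamma$ is not homotopic in $\ov X_n$ to a loop in $K$.
\end{lemma}

\begin{proof}
By enlarging the holes, we deformation retract $\ov X$ onto
\[\Gamma=\bigcup_{i\in\Z}\Big(W^i\cup\big(\E_{\Z\setminus\{i\}}\times[i,i+1]\big)\Big).\]
By van Kampen's theorem and Lemma~\ref{words}, $\pi_1(\Gamma)$ is the fundamental group of a line of groups, with vertex groups $\pi_1(W^i)$, edge groups $\pi_1(\E_{\Z\setminus\{i\}})$, and injective edge maps. Every loop at a vertex is homotopic to a product $g_0e_1g_1\cdots e_kg_k$, where the $e_l$ are oriented unit segments of the axis and the $g_l$ are loops in the appropriate $W^i$. Call the product {\em reduced} if either $k=0$ and $[g_0]\neq1$, or $k>0$ and $[g_l]$ lies outside the edge group of $e_l$ whenever $e_{l+1}=e_l^-$. Every essential loop has a reduced form, and every reduced product is essential \cite[I.5.2]{Se}.

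In particular, the vertex groups inject, and hence so does $\pi_1(\E)$. The circle $C_j$ is freely homotopic to $geg'e^-$, where $e=\{\ast\}\times[j,j+1]$ and $g,g'$ traverse $S_j\times\{j\}$ and $S_j\times\{j+1\}$. All positive powers of this product are reduced. As $\pi_1(\ov X)$ injects into $\pi_1(X)$, this proves (a).

The retraction $\rho_n$ fixes the axis and acts on each $\pi_1(W^i)$ as some $q_F$, where $F$ exhausts $\Z$ as $n\to\infty$. By Lemma~\ref{words}, including its case $J=\emptyset$, a given reduced product remains reduced under $\rho_n$ for large $n$. Thus an essential loop remains essential under $\rho_n$ for all large $n$. This is (b) for $K=\ov A$.

Let $K=C_j$ and let $c$ traverse $K$ once, starting at $\gamma(0)$. Suppose that $[\rho_n\circ\gamma]=[c]^{m_n}$ for every $n\geqslant|j|$. Applying $\rho_{|j|}$ and using (a), we find that all $m_n$ equal $m=m_{|j|}$. Then all these $\rho_n$ kill $[\gamma][c]^{-m}$. Hence $[\gamma]=[c]^m$, a contradiction.
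\end{proof}

\begin{corollary}\label{inj}
The marked circle is $\pi_1$-injective in every $\T_\alpha$, and so is $\E$ if $\alpha\geqslant1$.
\end{corollary}

\begin{proof}
Induct on $\alpha$. At a limit, the inductive hypothesis supplies the assumption of Lemma~\ref{finite}, and part (a) is the claim. In $\T_{\alpha+1}=\T_\alpha\cup B$, the circle $A$ is collared and $\pi_1$-injective in $\T_\alpha$, and it is a retract of $B$. By van Kampen's theorem, $\pi_1(B)$ injects into $\pi_1(\T_{\alpha+1})$. Now apply Lemma~\ref{finite}(a) to $X=B$.
\end{proof}

\section{Gluing covering projections}

\noindent The tops of our towers will not be locally connected, so their covering spaces cannot be produced from subgroups. We assemble them from pieces instead. The method goes back to M.~Hall's work on free groups \cite{H}: one arranges the sheets so that a given word passes through them in succession. In this section and the next, all coverings have countable fibers, and {\em zero-dimensional} includes separable and metrizable.

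A {\em rim} is a space $R=(\Psi_0\times S^1)\sqcup(\Psi_1\times\R)$ with $\Psi_0,\Psi_1$ zero-dimensional or empty. It has the evident covering $\widehat R=(\Psi_0\sqcup\Psi_1)\times\R\to R$, whose deck transformations are transitive on each fiber. Let a rim $R$ be a closed subspace of $Y$. A covering $Z\to Y$ {\em unrolls} $R$ if $Z|R$ is isomorphic to $\N\times\widehat R$ over $R$. We call the pair $(Y,R)$ {\em separated} if
\begin{itemize}
\item[(S1)] some covering of $Y$ unrolls $R$, and
\item[(S2)] for every loop $\gamma$ in $Y$, based in $R$ and not homotopic to a loop in $R$, there is a covering $Z\to Y$ in which some lift of $\gamma$ has its endpoints in different path components of $Z|R$.
\end{itemize}

\begin{lemma}\label{basic}$ $

{\em (a)} Let $L$ be a connected, locally finite complex, and let $R$ be the union of a locally finite family of disjoint closed subsets, each a line or a $\pi_1$-injective circle. Then $(L,R)$ is separated.

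{\em (b)} Every pair $(R,R)$ is separated. Separatedness is preserved by products with zero-dimensional spaces, by countable disjoint unions, and by replacing the rim with a clopen subset of it.

{\em (c)} If $(Y,R)$ is separated, then every essential loop of $Y$ based in $R$ is unwound by a covering of $Y$.
\end{lemma}

\begin{proof}
For (a), use the product of $\N$ with the universal covering of $L$. Part (b) is immediate from the definition, since a path stays in one slice, one summand, or one clopen subset. In (c), use (S2) if the loop is not homotopic into $R$. Otherwise it is homotopic to a nonzero power of a circle in $R$, and (S1) applies.
\end{proof}

\begin{lemma}\label{paths}
Let $(Y,R)$ be separated and let $\gamma$ be a path with endpoints in $R$ that is not homotopic to a path in $R$. Then there are a covering $Z\to Y$ and an identification $Z|R=\N\times\widehat R$ such that some lift of $\gamma$ runs from $\{0\}\times\widehat R$ to $\{1\}\times\widehat R$.
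\end{lemma}

\begin{proof}
There is a covering $Z'$ in which a lift of $\gamma$ joins different path components of $Z'|R$. Indeed, if $\gamma$ can be closed up by a path in $R$, apply (S2); otherwise take $Z'=Y$. Replacing $Z'$ with $\N\times Z'$, we make all fibers infinite. Let $Z''$ unroll $R$ and put $Z=Z'\times_YZ''$. Some lift of $\gamma$ again joins different path components of $Z|R$.

Now $Z|R$ is a covering, with countably infinite fibers, of $Z''|R=\N\times\widehat R$, which has the form $\Psi\times\R$ with $\Psi$ zero-dimensional. Such a covering is trivial: it is trivial over $\Psi\times\{0\}$, because $\Psi$ can be partitioned into evenly covered clopen sets, and the trivialization extends along $\R$ by path lifting. Hence $Z$ unrolls $R$.

Fix an identification $Z|R=\N\times\widehat R$. Our lift joins two different lines $\{m\}\times\{\xi\}\times\R$ and $\{m'\}\times\{\xi'\}\times\R$. If $m=m'$, then $\xi\neq\xi'$, and we interchange the labels $m$ and $m+1$ over a clopen set that contains $\xi'$ but not $\xi$. Thus we may assume $m\neq m'$, and it remains to permute $\N$.
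\end{proof}

\begin{lemma}\label{glue}
Let $Y$ be the union of closed subspaces $Y_0$ and $Y_1$ whose intersection is a rim $R$. Suppose that $R$ is a strong deformation retract of an open neighborhood $N$ in $Y_1$. If $(Y_0,R)$ and $(Y_1,R)$ are separated, then so is $(Y,R)$.
\end{lemma}

\begin{proof}
First we check that coverings $Z_0\to Y_0$ and $Z_1\to Y_1$, glued by any isomorphism over $R$, give a covering of $Y$. Given a point of $R$, choose an open neighborhood $O$ in $Y$ and trivializations of $Z_i$ over $O\cap Y_i$. Over $O\cap R$ they differ by a homeomorphism $(y,m)\mapsto(y,t_y(m))$. If $r:N\to R$ is the retraction, then $(y,m)\mapsto(y,t_{r(y)}(m))$ extends this homeomorphism over $O_1=O\cap r^{-1}(O\cap R)$. So the trivializations can be made to agree, and the open set $(O\cap Y_0)\cup O_1$ is evenly covered. Gluing two coverings that unroll $R$ now gives (S1).

Let $\gamma$ be a loop as in (S2). Subdivide it into paths that lie alternately in the open sets $Y_0\cup N$ and $Y_1\setminus R$, and use the deformation of $N$ to move the subdivision points into $R$ and the paths of the first kind into $Y_0$. Thus $\gamma$ is homotopic to a product $\gamma_1\cdots\gamma_k$ of paths with endpoints in $R$, each lying in $Y_0$ or in $Y_1$. Take $k\geqslant1$ minimal. Then the two sides alternate, and no $\gamma_i$ is homotopic within its side to a path in $R$.

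Apply Lemma~\ref{paths} to each $\gamma_i$. On each side, take the disjoint union of the resulting coverings, or any covering that unrolls $R$ if there are none. This gives coverings $Z_0\to Y_0$ and $Z_1\to Y_1$ that unroll $R$. Since the indices on one side have the same parity, we can relabel so that the chosen lift of $\gamma_i$ runs from $\{i-1\}\times\widehat R$ to $\{i\}\times\widehat R$ for every $i$. For $1\leqslant i<k$, alter the identification of $\{i\}\times\widehat R$ on the side of $\gamma_{i+1}$ by a deck transformation, so that the lift of $\gamma_{i+1}$ starts where that of $\gamma_i$ ends. After gluing, $\gamma$ has a lift that runs from $\{0\}\times\widehat R$ to $\{k\}\times\widehat R$.
\end{proof}

\section{Towers $Y^\alpha\to\T_\alpha$ ($\alpha<\omega_1$)}

\noindent Call a tower $(Y_\beta)_{\beta\leqslant\alpha}$ over $X$ {\em cyclic} if $\alpha$ is countable, the full inverse limit is taken at limit stages, and there are maps $f_\beta:Y_\beta\to S^1$ with
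\[Y_{\beta+1}=\{(y,t)\in Y_\beta\times\R\mid f_\beta(y)=t+\Z\}.\]
Its top $Y$ is a subspace of $X\times\R^\alpha$. The tower is {\em relative to} $K\subseteq X$ if each $f_\beta$ vanishes on $Y_\beta|K$. In that case $Y|K=\Phi\times K$, where $\Phi=\Z^\alpha$ is zero-dimensional.

Suppose that a marked continuum $T$ is closed in $X$ and that $T\setminus C(T)$ is open in $X$. A cyclic tower over $T$ relative to $C(T)$ then has an {\em extension by zero} to $X$: at stage $\beta$, add $(X\setminus T)\times\Z^\beta$ and let $f_\beta$ vanish there.

\begin{lemma}\label{merge}
Let $\lambda$ be a countable limit ordinal. The fibered product of the tops of countably many cyclic towers over $X$, each of height less than $\lambda$, is the top of a cyclic tower of height at most $\lambda$. For finitely many towers, the height can be taken less than $\lambda$. If the given towers are relative to $K$, so is the new one.
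\end{lemma}

\begin{proof}
Index the towers by $k\in\N$, and let $(k,\beta)$ stand for the step from $\beta$ to $\beta+1$ in the $k$-th tower. Order these pairs lexicographically by $(\beta+k,k)$. This is a well-order that respects the order within each tower. All values $\beta+k$ are less than $\lambda$, and each is taken finitely often. Hence, for $\mu$ zero or a limit, the pairs with value in $[\mu,\mu+\omega)$ have order type at most $\omega$, and the total order type is at most $\lambda$. With finitely many towers the values are bounded below $\lambda$, and the order type is less than $\lambda$. Now adjoin the real coordinates in this order, using the given maps to $S^1$.
\end{proof}

\begin{lemma}\label{attach}
Let $(L,R)$ be as in Lemma~\ref{basic}(a), with $R$ a union of circles. Form $V$ by attaching marked continua $T_k$, along their marked circles, to distinct circles of $R$. For each $k$, let $Y_k\to T_k$ be the top of a cyclic tower relative to $C(T_k)$ such that $(Y_k,Y_k|C(T_k))$ is separated. If $Y\to V$ is the fibered product of the extensions by zero, then $(Y,Y|R)$ is separated.
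\end{lemma}

\begin{proof}
Write $Y_k|C(T_k)=\Phi_k\times C(T_k)$ and $\Phi=\prod_k\Phi_k$. The space $Y$ is the union of the closed subspaces $Y|L=\Phi\times L$ and $Y|(R\cup\bigcup_kT_k)$, which meet in $\Phi\times R$. The second is the disjoint union of the spaces $Y_k\times\prod_{l\neq k}\Phi_l$ and of the products of $\Phi$ with the unused circles. By Lemma~\ref{basic}, both subspaces form separated pairs with $\Phi\times R$. The deformations of the collars lift to $Y$, so Lemma~\ref{glue} applies.
\end{proof}

\begin{proposition}\label{tower}
For every countable $\alpha$ there is a cyclic tower over $\T_\alpha$, of height at most $\alpha$ and relative to the marked circle $C(\T_\alpha)$, whose top $Y^\alpha$ has the following properties.

{\em (i)} The projection $Y^\alpha|C(\T_\alpha)\to C(\T_\alpha)$ extends to a map $\phi_\alpha:Y^\alpha\to C(\T_\alpha)$.

{\em (ii)} The pair $(Y^\alpha,Y^\alpha|C(\T_\alpha))$ is separated.
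\end{proposition}

\begin{proof}
We use induction, beginning with $Y^0=\T_0$.

\vspace{5pt}
{\bf Successor step.} The extension of $Y^\alpha$ by zero to $\T_{\alpha+1}$ is $Y^\alpha\cup(\Phi\times B)$. The maps $\phi_\alpha:Y^\alpha\to A=S^1$ and $\theta:B\to S^1$ agree over $A$, and so define a map from this space to $S^1$ that vanishes over $C$. Use it to add one step to the tower. The new top is
\[Y^{\alpha+1}=Y'\cup(\Phi\times\ov B),\qquad Y'\cap(\Phi\times\ov B)=\Phi\times\ov A,\]
where $Y'\to Y^\alpha$ is a covering. The map $\psi$ constructed in Lemma~\ref{maps} is constant on $\ov A$. We obtain (i) by using $\psi$ on $\Phi\times\ov B$ and this constant on $Y'$.

Put $R=\ov A\cup\bigcup_jC_j$. The pair $(\ov B,R)$ is separated. For (S1), pull back $\R\to S^1$ along $\psi$ and multiply by $\N$. For (S2), choose $n$ by Lemma~\ref{finite}(b) and pull back the universal covering of the complex $\ov B_n$ along $\rho_n$.

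The pair $(Y',\Phi\times\ov A)$ is separated as well. The trivial covering $\N\times Y'$ gives (S1). A loop as in (S2) is essential, so its image in $Y^\alpha$ is essential and is unwound by a covering, by Lemma~\ref{basic}(c). In the pullback of that covering to $Y'$, some lift of the loop has distinct endpoints. These lie over the same point of a line $\{\xi\}\times\ov A$, and therefore in different path components of the preimage of $\Phi\times\ov A$.

Apply Lemma~\ref{glue} to $Y_0=\Phi\times\ov B$ and $Y_1=Y'\sqcup(\Phi\times\bigcup_jC_j)$, lifting the deformation of the collar of $A$ in $\T_\alpha$. We find that $(Y^{\alpha+1},\Phi\times R)$ is separated. Passing to the clopen subset $\Phi\times\bigcup_jC_j$ of the rim gives (ii).

\vspace{5pt}
{\bf Limit step.} Let $X=\T_\lambda$, with the notation of Section~\ref{cyclic}. Each wedge summand of each $W^i$ consists of an annulus and a copy of some $\T_\beta$ with $\beta<\lambda$. List these countably many copies as $T_k\subseteq\ov X$, and let $Y_k\to T_k$ be the corresponding copy of $Y^\beta\to\T_\beta$. Define $Y=Y^\lambda$ to be the fibered product over $\ov X$ of their extensions by zero. By Lemmas~\ref{maps}(a) and~\ref{merge}, $Y\to\ov X\to X$ is the top of a cyclic tower relative to $C$, of height at most $1+\lambda=\lambda$. We have $Y|\ov B=\Phi\times\ov B$ with $\Phi$ zero-dimensional.

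We extend the projection $Y|\ov B\to\ov B$ to a map $g:Y\to\ov B$. Consider the summand attached along $S_j\times\{i\}$, and let $T_k$ be the copy it contains. Over the annulus, project to the annulus and then along it to $S_j\times\{i\}$. Over $T_k$, project to $Y_k$, apply the map $Y_k\to C(T_k)$ given by (i), and then project along the annulus. On $Y|W^i$, the resulting function is continuous over each summand and sends the part over that summand into its attaching circle. Every neighborhood of the wedge point of $\E\times\{i\}$ contains all but finitely many of these circles, so $g$ is continuous on $Y|W^i$. The sets $Y|\ov B$ and $Y|W^i$ form a locally finite closed cover, so $g$ is continuous. Now $\phi_\lambda=\psi\circ g$ gives (i). Pulling back $\R\to S^1$ along $\phi_\lambda$ and multiplying by $\N$ gives (S1).

For (S2), let $\gamma$ be a loop in $Y$, based in $\{\xi\}\times C_j$ and not homotopic into this circle. By homotopy lifting, its projection $\ov\gamma$ to $\ov X$ is not homotopic into $C_j$. Lemma~\ref{finite}(b) provides an $n\geqslant|j|$ such that $\rho_n\circ\ov\gamma$ is not homotopic into $C_j$ within $\ov X_n$. Let $Y^{(n)}\to\ov X_n$ be the fibered product of the extensions by zero of only those $Y_k$ with $T_k\subseteq\ov X_n$. Applying $\rho_n$ and forgetting the real coordinates of all other $Y_k$ defines a map $\rho:Y\to Y^{(n)}$ that covers $\rho_n$. By the choice of $n$, the loop $\rho\circ\gamma$ is not homotopic into $Y^{(n)}|C_j$.

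The $2n+1$ tubes of $\ov X_n$, together with the annuli attached to them, form a connected, locally finite complex $L$. The circle $C_j$ and the circles $C(T_k)\subseteq L$ form a locally finite disjoint family, and they are $\pi_1$-injective by Lemma~\ref{finite}(a). By Lemmas~\ref{attach} and~\ref{basic}(b), the pair $(Y^{(n)},Y^{(n)}|C_j)$ is separated. Take a covering of $Y^{(n)}$ as in (S2) for $\rho\circ\gamma$, and let $Z\to Y$ be its pullback along $\rho$. The endpoints of the corresponding lift of $\gamma$ cannot be joined by a path in $Z$ over $\{\xi\}\times C_j$. This proves (ii).
\end{proof}

\section{Main theorems}

\noindent The case $\alpha=1$ of the following statement is \cite[Theorem 4.1]{BF}, with a different space.

\begin{theorem}\label{main}
Let $\alpha\geqslant1$ be a countable ordinal. Then $\T_\alpha$ is a 2-dimensional Peano continuum in $\R^3$ that contains the infinite earring $\E$ as a $\pi_1$-injective subspace, and the following hold.

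{\em (a)} In every tower of height at most $\alpha$ over $\T_\alpha$, every lift of every loop in $\E$ is a loop.

{\em (b)} Every essential loop $\gamma$ in $\T_\alpha$ is unwound by a tower of height $\alpha+1$. More precisely, there is one cyclic tower of height $\alpha$, with top $Y^\alpha$, such that for every such $\gamma$ there is a covering projection $Z\to Y^\alpha$ for which $Z\to\T_\alpha$ unwinds $\gamma$.
\end{theorem}

\begin{proof}
The first sentence is Lemma~\ref{marked} together with Corollary~\ref{inj}.

(a) Combine Lemmas~\ref{lower} and~\ref{deep}.

(b) We may assume that $\gamma$ is based in $C$. Lift it to the space $Y^\alpha$ of Proposition~\ref{tower}. If the lift is not a loop, take $Z=Y^\alpha$. Otherwise it is an essential loop based in $Y^\alpha|C$, and Lemma~\ref{basic}(c) provides $Z$. The cyclic tower has height exactly $\alpha$, since otherwise the case $\gamma=\ell_0$ would contradict (a).
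\end{proof}

No such example exists for uncountable $\alpha$. The proof is a closing-off argument of L\"owenheim--Skolem type.

\begin{theorem}\label{countable}
If $X$ is path connected, separable and metrizable, then $h(X)<\omega_1$.
\end{theorem}

\begin{proof}
Fix $x\in X$. The space $\mathcal P$ of paths starting at $x$ is second countable. We first show that a loop $\gamma$ at $x$ that is unwound by a tower $(Y_\beta)_{\beta\leqslant\kappa}$ is unwound by a tower of countable height.

Choose a point of $Y_\kappa$ at which the lift of $\gamma$ is not a loop, use its images as basepoints, and replace each $Y_\beta$ with the path component of its basepoint. All $Y_\beta$ are Hausdorff. Taking endpoints of lifts gives continuous surjections $e_\beta:\mathcal P\to Y_\beta$, so each $Y_\beta$ is hereditarily Lindel\"of.

Let $Z_\beta\to Y_\beta$ be a covering that has $Y_{\beta+1}$ as a path component. Cover $Y_\beta$ by countably many evenly covered open sets and fix decompositions of their preimages into sheets. By the hereditary Lindel\"of property, each sheet meets only countably many others. The sheets that can be reached from the basepoint by finite chains of intersecting sheets thus form a countable family $(O_m)$. Their union is clopen in $Z_\beta$, contains $Y_{\beta+1}$, and is a covering space of $Y_\beta$; we may assume that it is $Z_\beta$. Let $U_{mn}\subseteq Y_\beta$ be the image of $O_m\cap O_n$. Then $Z_\beta$ is obtained by gluing the open sets $U_{mm}$ along the open sets $U_{mn}$. Let $\mathcal S_\beta$ be the family of the sets $e_{\beta+1}^{-1}(O_m)$.

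For $J\subseteq\kappa$, let $\mathcal T(J)$ be the topology on $\mathcal P$ generated by the preimages under $e_0$ of open sets of $X$ and by the families $\mathcal S_\beta$ with $\beta\in J$. By induction, $\mathcal T(\beta)$ is the topology induced by $e_\beta$; here $\beta$ is identified with the set of smaller ordinals. All of these topologies are coarser than that of $\mathcal P$. Therefore each member of $\mathcal T(\beta)$ is a countable union of finite intersections of generators, and lies in $\mathcal T(D)$ for some countable $D\subseteq\beta$.

For each $\beta<\kappa$ choose a countable $D_\beta\subseteq\beta$ such that all sets $e_\beta^{-1}(U_{mn})$ of that stage lie in $\mathcal T(D_\beta)$. Some member of $\mathcal T(\kappa)$ distinguishes $\gamma$ from the constant path. By closing off in $\omega$ steps, we find a countable $J\subseteq\kappa$ such that this member lies in $\mathcal T(J)$, and $D_\beta\subseteq J$ for all $\beta\in J$.

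We now construct a tower $(Y'_\beta)_{\beta\leqslant\kappa}$ of pointed path-connected spaces whose endpoint maps $e'_\beta:\mathcal P\to Y'_\beta$ induce the topologies $\mathcal T(J\cap\beta)$. At limits, take the path component of the basepoint in the inverse limit. If $\beta\notin J$, put $Y'_{\beta+1}=Y'_\beta$.

Let $\beta\in J$. Since $\mathcal T(J\cap\beta)\subseteq\mathcal T(\beta)$ and $Y'_\beta$ is Hausdorff, $e'_\beta=r\circ e_\beta$ for a continuous surjection $r:Y_\beta\to Y'_\beta$. Since $D_\beta\subseteq J\cap\beta$, there are open sets $U'_{mn}\subseteq Y'_\beta$ with $r^{-1}(U'_{mn})=U_{mn}$. As $r$ is onto, every relation among unions and intersections of the $U_{mn}$ also holds for the $U'_{mn}$. So the $U'_{mm}$ can be glued along the $U'_{mn}$ to form a covering $Z'\to Y'_\beta$. Its pullback along $r$ is $Z_\beta$, with $O_m$ the preimage of the $m$-th sheet. Let $Y'_{\beta+1}$ be the path component of the image of the basepoint in $Z'$. Its endpoint map induces the topology generated by $\mathcal T(J\cap\beta)$ and $\mathcal S_\beta$, as required.

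The space $Y'_\kappa$ unwinds $\gamma$. After deleting the identity steps, it is the top of a tower whose height is the order type of $J$.

Finally, for $\beta<\omega_1$, let $\Omega_\beta$ be the set of loops at $x$ of height at most $\beta$. It is open in the loop space, because lifting is continuous and the tops of towers are Hausdorff. The loop space is second countable, so the increasing union of the $\Omega_\beta$ equals one of them. For that $\beta$ we have $h(X)\leqslant\beta$.
\end{proof}

We can now answer Question~\ref{question}.

\begin{corollary}\label{range}
An ordinal is the covering height of a Peano continuum if and only if it is countable. Every countable ordinal is the covering height of a 2-dimensional Peano continuum in $\R^3$ in which every essential loop is unwound by some tower.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{countable}. A disk has covering height $0$, an annulus has covering height $1$, and $h(\T_\alpha)=\alpha+1$ by Theorem~\ref{main}.

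For a countable limit ordinal $\lambda$, consider $W_\lambda\subseteq\T_\lambda$. Each $P_j$ is a retract of $W_\lambda$, so $\ell_j$ has the same height in $W_\lambda$ as in $P_j$, namely $\alpha_{|j|}+1$ by Lemmas~\ref{lower} and~\ref{deep} and Proposition~\ref{tower}(i). Hence $h(W_\lambda)\geqslant\lambda$.

Conversely, an essential loop of $W_\lambda$ remains essential under the retraction onto some finite wedge $V=\bigcup_{j\in F}P_j$. Apply Lemma~\ref{attach} to $V$, with $L$ the wedge of the annuli and with the towers of Proposition~\ref{tower}. By Lemma~\ref{merge}, the resulting space is the top of a tower of height less than $\lambda$. As in the proof of Theorem~\ref{main}(b), one further covering unwinds the retracted loop. Pulling back to $W_\lambda$, we see that the original loop has height less than $\lambda$.
\end{proof}

\begin{corollary}\label{series}
For countable $\alpha\geqslant1$, the group $\pi^s_\alpha(\T_\alpha)$ is uncountable and $\pi^s_{\alpha+1}(\T_\alpha)=1$. In particular, the groups $\pi^s_\beta(\T_\alpha)$, $\beta\leqslant\alpha+1$, are strictly decreasing.
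\end{corollary}

\begin{proof}
The first group contains $\pi_1(\E)$ by Lemma~\ref{deep} and Corollary~\ref{inj}. The second is trivial by Lemma~\ref{lower} and Theorem~\ref{main}(b). If two consecutive terms of the series agree, then it is constant from there on.
\end{proof}

Define a {\em pro-tower} in the same way as a tower, except that $Y_{\beta+1}$ may be a union of path components of any inverse limit of covering spaces of $Y_\beta$. The case $\alpha=1$ of the next statement corresponds to \cite[Corollaries 4.4 and 4.5]{BF}.

\begin{corollary}\label{universal}
For countable $\alpha\geqslant1$, the universal fibration $p:\widetilde\T_\alpha\to\T_\alpha$ has simply connected total space. It is not the top of any pro-tower of height at most $\alpha$.
\end{corollary}

\begin{proof}
By universality, a loop that lifts to a loop at the basepoint of $\widetilde\T_\alpha$ is unwound by no fibration. By Theorem~\ref{main}(b), it is null-homotopic. Since $p_\#$ is injective, $\pi_1(\widetilde\T_\alpha)=1$. On the other hand, by Lemma~\ref{lower} and induction, the fundamental group of each path component of the top of a pro-tower of height at most $\alpha$ contains the uncountable group $\pi^s_\alpha(\T_\alpha)$.
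\end{proof}

\section{Final remarks}

\begin{remark}\label{dimension}
The fundamental group of a one-dimensional or planar Peano continuum injects into its first \v{C}ech homotopy group \cite{EK,FZ1}, so its Spanier group is trivial \cite{FZ2}. Its covering height is therefore at most $1$. Hence dimension $2$ and ambient dimension $3$ are the least possible in Theorem~\ref{main}.
\end{remark}

\begin{remark}
For finite $n\geqslant1$, we may pass to components and use only connected, locally path-connected covering spaces. Theorem~\ref{main} then says that $n+1$ ordinary covering projections suffice to unwind any essential loop of $\T_n$, and that $n$ do not.

Like the space of \cite{BF}, each $\T_n$ has a universal covering projection, which is infinite cyclic and has uncountable fundamental group. Indeed, the proof of Lemma~\ref{finite} shows that $\pi_1(B)$ is generated by $[a]$ and $\pi_1(\E)$. By van Kampen's theorem and Lemmas~\ref{natural} and~\ref{deep}, $\pi_1(\T_n)/\pi^s(\T_n)$ is then generated by the core of the annulus $\T_0$. The maps $\theta$ compose to a retraction $\T_n\to\T_0$, so $\pi^s(\T_n)$ is the group of the induced infinite cyclic covering.
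\end{remark}

\begin{remark}
The proof of Corollary~\ref{range} shows that the single continuum $W_\lambda\subseteq\R^3$ contains loops of every successor height below $\lambda$. We have not determined which sets of successor ordinals occur as the set of all heights of loops in a Peano continuum.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} S. Allison and A. Panagiotopoulos, {\em The class and dynamics of $\alpha$-balanced Polish groups}, arXiv:2406.06082.

\bibitem{BF} J. Brazas and H. Fischer, {\em A simply connected universal fibration with unique path lifting over a Peano continuum with non-simply connected universal covering space}, arXiv:2210.12567.

\bibitem{BM1} J. Brazas and A. Mitra, {\em On maps with continuous path lifting}, arXiv:2006.03667.

\bibitem{BM2} J. Brazas and A. Mitra, {\em Transfinitely iterated wild sets}, arXiv:2604.14929.

\bibitem{CC} J. W. Cannon and G. R. Conner, {\em The combinatorial structure of the Hawaiian earring group}, Topology Appl. 106 (2000), 225--271.

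\bibitem{CHKP} G. R. Conner, W. Herfort, C. Kent and P. Pave\v{s}i\'c, {\em Inverse limits of covering spaces}, Fund. Math. (2025), doi:10.4064/fm231031-9-2.

\bibitem{CHP} G. R. Conner, W. Herfort and P. Pave\v{s}i\'c, {\em Some anomalous examples of lifting spaces}, arXiv:1708.00877.

\bibitem{CP} G. R. Conner and P. Pave\v{s}i\'c, {\em General theory of lifting spaces}, arXiv:2008.11267.

\bibitem{E} K. Eda, {\em Free $\sigma$-products and noncommutatively slender groups}, J. Algebra 148 (1992), 243--263.

\bibitem{EK} K. Eda and K. Kawamura, {\em The fundamental groups of one-dimensional spaces}, Topology Appl. 87 (1998), 163--172.

\bibitem{FRVZ} H. Fischer, D. Repov\v{s}, \v{Z}. Virk and A. Zastrow, {\em On semilocally simply connected spaces}, Topology Appl. 158 (2011), 397--408.

\bibitem{FZ1} H. Fischer and A. Zastrow, {\em The fundamental groups of subsets of closed surfaces inject into their first shape groups}, Algebr. Geom. Topol. 5 (2005), 1655--1676.

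\bibitem{FZ2} H. Fischer and A. Zastrow, {\em Generalized universal covering spaces and the shape group}, Fund. Math. 197 (2007), 167--196.

\bibitem{H} M. Hall, Jr., {\em Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.

\bibitem{MM} J. W. Morgan and I. Morrison, {\em A van Kampen theorem for weak joins}, Proc. London Math. Soc. (3) 53 (1986), 562--576.

\bibitem{Se} J.-P. Serre, {\em Trees}, Springer, Berlin, 1980.

\bibitem{S} E. H. Spanier, {\em Algebraic Topology}, McGraw-Hill, New York, 1966.

\end{thebibliography}

\end{document}
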